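\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{A Short Proof of the Exact Tail Law for Nonlinear SGD}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Lei, Wei and Wu recently found the exact tail of the last iterate of nonlinear, constant-stepsize SGD under regularly varying gradient noise of infinite variance. They prove a one-big-jump theorem for the linearized recursion and transfer it to SGD by a coupling. We give a direct proof that needs neither step. A Lyapunov bound at the scale of the threshold and a Taylor expansion show that, for smooth test functions, the current state and the new shock contribute additively to one update. A telescoping sum then gives the tail law. The proof covers the full theorem and does not use its quadratic remainder assumption. A second application of the Lyapunov bound widens the window of admissible thresholds, and a scalar example shows that the new lower endpoint is optimal whenever it is positive.
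\end{abstract}

\section{Introduction}\label{sec:intro}

When gradient noise has infinite variance, a large error of stochastic gradient descent (SGD) is usually the trace of one large shock. Its probability should therefore be a sum over past updates, each term being the chance that the shock at that update, contracted since then, is still large. We obtain this sum by telescoping along the SGD recursion itself.

Let $M:\R^d\to\R$ be an objective with minimizer $x^\star$, let $\varepsilon,\varepsilon_1,\varepsilon_2,\ldots$ be iid, and let $g$ be jointly measurable, with
\begin{equation}\label{eq:sgd}
 x_{k+1}=x_k-\gamma g(x_k,\varepsilon_{k+1}),\qquad
 \E g(x,\varepsilon)=m(x)=\nabla M(x).
\end{equation}
Put $X_k=x_k-x^\star$ and $H=\nabla m(x^\star)$. Suppose that the innovation $\eta=-g(x^\star,\varepsilon)$ is regularly varying, with index $t\in(1,2)$ and tail measure $\mu_\eta$. For suitable thresholds $u_\gamma\to0$ and horizons $n_\gamma$, \citet[Theorem~1]{LLWW} prove that, as $\gamma\downarrow0$,
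\begin{equation}\label{eq:tail}
 \Pp(X_{n_\gamma}/u_\gamma\in A)=L_\gamma(u_\gamma)\{\nu_H(A)+o(1)\},
\end{equation}
where
\begin{equation}\label{eq:objects}
 L_\gamma(u)=\frac{\Pp(|\eta|>u/\gamma)}{\gamma},\qquad
 \nu_H(A)=\int_0^\infty\mu_\eta\{z:e^{-sH}z\in A\}\,\dd s.
\end{equation}

The difficulty is that $L_\gamma(u_\gamma)\to0$, so every error must be small relative to a vanishing probability. The original proof, the only one we know, rests on three intermediate theorems. One bounds the moments of SGD at its central scale. Another is the tail law for a linearized recursion, proved by truncating the shocks, recentering and bounding the small ones, and excluding two large ones. The last controls the distance between the two recursions through a martingale moment inequality.

We keep a moment bound, taken at the scale of the threshold, and replace the other two theorems by a statement about one update. If $Z_k=X_k/u_\gamma$ and $F$ is smooth with $F(0)=0$ and $\nabla F(0)=0$, then
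\begin{equation}\label{eq:intro-step}
 \E F(Z_{k+1})=\E F\big((I_d-\gamma H)Z_k\big)+\E F(\gamma\eta/u_\gamma)+o\big(\gamma L_\gamma(u_\gamma)\big).
\end{equation}
The function $F$ behaves as if it were additive, because the state and the shock are rarely large together. Iterating \eqref{eq:intro-step} gives \eqref{eq:tail}.

\subsection{Contributions}
\begin{itemize}
\item \textbf{A direct proof of the tail law.}
We derive \eqref{eq:tail} from two short lemmas. There is no auxiliary process, no decomposition of a sum into large and small jumps, and no moment inequality for sums. Beyond calculus and H\"older's inequality, we use three textbook facts about the single random vector $\eta$.

\item \textbf{No rate for the local remainder.}
Differentiability of $m$ at $x^\star$ suffices. The quadratic and H\"older remainders that \citet{LLWW} treat separately are covered at once.

\item \textbf{The sharp threshold window.}
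For thresholds of order $\gamma^a$ and gradients with $p<t$ moments, we lower the endpoint $(t-p)/t$ for $a$ to the positive part of $(t-1)/t-(p-1)/(t-p)$. The law can fail at every smaller positive exponent. This extension is not needed for the main proof.
\end{itemize}

\subsection{Related literature}

\textbf{Heavy-tailed SGD.}
The tail law and its setting are due to \citet{LLWW}. We also take two ideas from their proof. One is the regularized $p$th power as a Lyapunov function, with a Taylor remainder that is quadratic for small increments and of order $p$ for large ones. The other is the identification of $\nu_H$ by a Riemann sum. Both are proved here in the form we need. Stable limits for the typical fluctuations of SGD are studied by \citet{BMY} and \citet{GKS}.

\textbf{One-big-jump large deviations.}
\citet{HLMS} prove large deviation results for regularly varying random walks, and \citet{WR} for heavy-tailed dynamical systems. \citet{MW}, following an idea of Jakubowski, compare the tail of a long stationary sum with increments of the tails of short sums. Their argument also adds up one-step contributions, but it works with truncated variables and requires separate control of the small jumps.

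\textbf{Telescoping with smooth test functions.}
This device goes back to \citet{Lindeberg}. \citet{CX} use it for stable limits, and \citet{CSX} formulate it for Markov processes, including SGD. The closest calculation we know is that of \citet{CDSX} for Euler schemes with stable or Pareto noise. They combine the weight $(1+|x|^2)^{p/2}$, a discrete Duhamel formula, and a one-step expansion whose cross term is bounded by H\"older's inequality, as ours is. These works bound absolute errors between two laws. We telescope along a deterministic contraction and use test functions that are flat at the origin, which makes the error small relative to a rare event.

\section{Setting and main tail result}\label{sec:setting}

\paragraph{Notation.}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_{\op}$ for the operator norm of a matrix or multilinear form, $\|\cdot\|_p$ for the $L^p$ norm, and $r\wedge s=\min(r,s)$. The starting point $x_0$ is deterministic and does not depend on $\gamma$, and $\F_k=\sigma(\varepsilon_1,\ldots,\varepsilon_k)$. The letter $C$ denotes constants independent of $\gamma$ and of the time index.

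\begin{assumption}[Centered dissipativity]\label{ass:diss}
We have $M\in C^1$ and $m(x^\star)=0$, and there is $\alpha>0$ with $\ip{x-x^\star}{m(x)}\ge\alpha|x-x^\star|^2$ for all $x$.
\end{assumption}

\begin{assumption}[$L^p$ gradient regularity]\label{ass:reg}
There are $p\in(1,2)$, $\kappa>0$ and finite $L_p,L_g$ such that
\begin{align*}
 \|g(x,\varepsilon)\|_p&\le L_p(1+|x-x^\star|)&&\text{for all }x,\\
 \|g(x,\varepsilon)-g(x^\star,\varepsilon)\|_p&\le L_g|x-x^\star|&&\text{for }|x-x^\star|\le\kappa.
\end{align*}
\end{assumption}

\begin{assumption}[Differentiability at the target]\label{ass:diff}
The map $m$ is differentiable at $x^\star$, with derivative $H$.
\end{assumption}

As a second derivative, $H$ is symmetric. Letting $x\to x^\star$ along rays in Assumption~\ref{ass:diss} gives $H\succeq\alpha I_d$.

\begin{assumption}[Regularly varying innovation]\label{ass:rv}
There are $t\in(1,2)$ and a Radon measure $\mu_\eta$ on $\R^d\setminus\{0\}$, with $\mu_\eta\{|z|>1\}=1$ and $\mu_\eta(rA)=r^{-t}\mu_\eta(A)$ for $r>0$, such that
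\[
 \lim_{r\to\infty}\frac{\Pp(\eta/r\in A)}{\Pp(|\eta|>r)}=\mu_\eta(A)
\]
whenever $A$ is Borel, $\dist(A,0)>0$ and $\mu_\eta(\partial A)=0$.
\end{assumption}

\begin{theorem}[Nonlinear vector tail]\label{thm:main}
Let Assumptions~\ref{ass:diss}--\ref{ass:rv} hold with $1<p\le t$. Let $u_\gamma=c\gamma^a$, where $c>0$ and
\begin{equation}\label{eq:window}
 \frac{t-p}{t}<a<\frac{t-1}{t}.
\end{equation}
Suppose that the integers $n_\gamma$ satisfy, as $\gamma\downarrow0$,
\begin{equation}\label{eq:horizon}
 n_\gamma\gamma\to\infty\quad\text{if }x_0=x^\star,\qquad
 n_\gamma\gamma/\log(1/\gamma)\to\infty\quad\text{if }x_0\ne x^\star.
\end{equation}
Then \eqref{eq:tail} holds for every Borel set $A$ with $\dist(A,0)>0$ and $\nu_H(\partial A)=0$.
\end{theorem}

Theorem~1 of \citet{LLWW} is this statement under the additional hypothesis that $|m(x)-H(x-x^\star)|\le C|x-x^\star|^2$ near $x^\star$.

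\begin{remark}[Reading the window]\label{rem:window}
Condition \eqref{eq:window} says that $1<t(1-a)<p$. A single shock $\gamma\eta$ exceeds $u_\gamma$ in norm with probability $\gamma^{t(1-a)+o(1)}$, so the window places this probability between $\gamma^p$ and $\gamma$. If $p=t$, we may replace $p$ by any number in $(t(1-a),t)$, which preserves both Assumption~\ref{ass:reg} and \eqref{eq:window}.
\end{remark}

\section{Why the shocks contribute additively}\label{sec:mechanism}

The argument consists of a moment bound, a one-step expansion, and a summation. From now on we take $x^\star=0$ and $\gamma$ small, and we assume Assumptions~\ref{ass:diss}--\ref{ass:rv}, $1<p<t$, $0<a<(t-1)/t$ and \eqref{eq:horizon}. By Remark~\ref{rem:window}, this includes every case of Theorem~\ref{thm:main}. Write $u=u_\gamma$, $n=n_\gamma$, and
\[
 Z_k=\frac{X_k}{u},\qquad \xi=\frac{\gamma\eta}{u},\qquad
 Q=\Pp(|\xi|>1),\qquad L=L_\gamma(u)=\frac Q\gamma,\qquad B=I_d-\gamma H.
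\]
In these units, \eqref{eq:sgd} reads
\begin{equation}\label{eq:rec}
 Z_{k+1}=Z_k+\xi_{k+1}-\gamma h_{k+1},\qquad
 h_{k+1}=\frac{g(X_k,\varepsilon_{k+1})-g(0,\varepsilon_{k+1})}{u}.
\end{equation}
Here $\xi_{k+1}=-\gamma g(0,\varepsilon_{k+1})/u$ has the law of $\xi$, has mean zero, and is independent of $\F_k$.

\subsection{Moments at the threshold scale}

We measure both the shock and the state by
\[
 \psi(z)=|z|^2\wedge|z|^p.
\]
One shock has $\E\psi(\xi)=O(Q)$, and the recursion remembers about $1/\gamma$ shocks.

\begin{lemma}[Threshold-scale moment bound]\label{lem:moment}
If $a>(t-p)/t$, then
\begin{equation}\label{eq:moment}
 \E\psi(Z_k)\le CL+Ce^{-\alpha\gamma k/2}|Z_0|^p,\qquad k\ge0.
\end{equation}
Consequently, uniformly over $k\ge n/2$,
\begin{equation}\label{eq:apriori}
 \E\psi(Z_k)=O(L),\qquad \gamma^p\,\E|Z_k|^p=o(Q).
\end{equation}
\end{lemma}

The first bound in \eqref{eq:apriori} already gives the correct order of the tail. The lower limit in \eqref{eq:window} enters the rest of the argument only through \eqref{eq:apriori}. The lemma is proved in Appendix~\ref{app:moment}.

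\subsection{One-step additivity}

Let $\T$ be the class of $F\in C^3(\R^d)$ with $F(0)=0$, $\nabla F(0)=0$, and $\sup_z\|D^iF(z)\|_{\op}\le1$ for $i=1,2,3$.

\begin{lemma}[One-step additivity]\label{lem:step}
If \eqref{eq:apriori} holds, then, uniformly over $F\in\T$ and $k\ge n/2$,
\[
 \E F(Z_{k+1})=\E F(BZ_k)+\E F(\xi)+o(Q).
\]
\end{lemma}

The main error is the interaction between the state and the shock. Apart from a term of mean zero, it is at most $2|Z_k|\psi(\xi_{k+1})$. The two factors are independent, with means $o(1)$ and $O(Q)$. This one product bound replaces the estimates for many small jumps and for two large jumps. The proof is in Appendix~\ref{app:step}.

\subsection{Summation over shock ages}

Apply Lemma~\ref{lem:step} to $f$, then to $f\circ B$, then to $f\circ B^2$, and so on. The derivatives of these functions decay geometrically, so the errors add up to $o(Q/\gamma)$ however long the horizon is. With $N=\lfloor n/2\rfloor$, the result is
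\begin{equation}\label{eq:sum}
 \E f(Z_n)=\sum_{j=0}^{N-1}\E f(B^j\xi)+o(L),\qquad f\in\T.
\end{equation}
After division by $L$, the sum is a Riemann sum for $\int f\,\dd\nu_H$. Appendix~\ref{app:main} carries out these steps and completes the proof of Theorem~\ref{thm:main}.

\section{Consequences and extensions}\label{sec:ext}

\textbf{How slowly can the threshold shrink?}
Lemma~\ref{lem:moment} obtains the second half of \eqref{eq:apriori} from the crude bound $\E|Z_k|^p=O(1)$. Applying the same lemma at a smaller threshold improves this bound. Define
\[
 a_*=\frac{t-1}{t}-\frac{p-1}{t-p},
\]
which is strictly smaller than $(t-p)/t$.

\begin{theorem}[Wider window]\label{thm:wide}
For $1<p<t$, Theorem~\ref{thm:main} remains true when \eqref{eq:window} is replaced by $\max(a_*,0)<a<(t-1)/t$.
\end{theorem}

For $t=1.5$ and $p=1.2$, the window grows from $(0.2,1/3)$ to $(0,1/3)$. In general, $a_*\le0$ exactly when $p\ge t^2/(2t-1)$. The same cutoff appears for affine gradients in \citet[Corollary~4]{LLWW}.

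\textbf{Can the window be widened further?}
Not under these assumptions. Below $a_*$, the state-dependent noise can turn a typical fluctuation into a large error more often than the innovation produces one.

\begin{proposition}[Failure below the window]\label{prop:sharp}
Let $1<p<t<2$ and $0<a<a_*$. There is a scalar model with $m(x)=x$ and $x_0=0$ that satisfies Assumptions~\ref{ass:diss}--\ref{ass:rv} and has $\Pp(|X_{n_\gamma}|>u_\gamma)/L_\gamma(u_\gamma)\to\infty$ whenever $n_\gamma\gamma\to\infty$.
\end{proposition}

Both results are proved in Appendix~\ref{app:ext}.

\section{Discussion}

The tail law is a statement about one marginal distribution, and it can be proved without comparing trajectories. Dissipativity gives the order of the tail, and additivity over one update gives its constant. Our argument does not recover the bound of \citet{LLWW} on the distance between SGD and its linearization, which is of separate interest. It also leaves aside the boundary exponent $a=a_*$ and fixed thresholds, where the nonlinear flow should take the place of $e^{-sH}$.

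\appendix

\section{Proof of the tail law}\label{app:proof}

\subsection{Consequences of the assumptions}\label{app:prelim}

By Assumption~\ref{ass:rv}, $S(r)=\Pp(|\eta|>r)$ is regularly varying with index $-t$. We use three standard facts, valid as $r\to\infty$.
\begin{enumerate}
\item[(i)] $S(r)=r^{-t+o(1)}$ \citep[Proposition~1.3.6]{BGT}.
\item[(ii)] Since $p<t<2$, Karamata's theorem \citep[Propositions~1.5.8 and~1.5.10]{BGT} gives
\[
 \E\psi(\eta/r)=\frac2{r^2}\int_0^r sS(s)\,\dd s+\frac p{r^p}\int_r^\infty s^{p-1}S(s)\,\dd s
 \sim\Big(\frac2{2-t}+\frac p{t-p}\Big)S(r).
\]
\item[(iii)] $\E f(\eta/r)/S(r)\to\int f\,\dd\mu_\eta$ for every bounded continuous $f$ that vanishes near zero. This is the portmanteau theorem \citep[Theorem~2.4]{HL}.
\end{enumerate}
Taking $r=u/\gamma$ and recalling that $t(1-a)>1$, we get
\begin{equation}\label{eq:Q}
 Q=\gamma^{t(1-a)+o(1)},\qquad L\to0,\qquad \E\psi(\xi)\le CQ.
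\end{equation}

For $|x|>\kappa$, Assumption~\ref{ass:reg} gives $\|g(x,\varepsilon)-g(0,\varepsilon)\|_p\le L_p(2+|x|)\le C|x|$. The increment bound therefore holds for all $x$, with a larger constant. Hence $|m(x)|\le C|x|$ and
\begin{equation}\label{eq:h}
 \E[h_{k+1}\mid\F_k]=m(uZ_k)/u,\qquad
 \E[|h_{k+1}|^p\mid\F_k]\le C|Z_k|^p.
\end{equation}
By induction $Z_k\in L^p$ for every $k$, so all expectations below are finite.

\subsection{Proof of Lemma~\ref{lem:moment}}\label{app:moment}

\begin{proof}
Let $V(x)=(1+|x|^2)^{p/2}-1$. Then $V(x)\le|x|^p\le1+V(x)$. Also $\psi\le CV$, because $V/\psi$ is continuous and positive off the origin, with limits $p/2$ at zero and $1$ at infinity.

Put $r=(1+|x|^2)^{1/2}\ge1$, so that $\nabla V(x)=pr^{p-2}x$. We claim that
\begin{equation}\label{eq:V}
 V(x+z)-V(x)-\ip{\nabla V(x)}{z}\le6\psi(z).
\end{equation}
Concavity of $s\mapsto s^{p/2}$ bounds the left side by $r^{p-2}|z|^2$, which is at most $\psi(z)$ when $|z|\le r$. When $|z|>r$, the left side is at most $(r+|z|)^p+pr^{p-1}|z|\le6|z|^p=6\psi(z)$. This proves \eqref{eq:V}. Moreover, Assumption~\ref{ass:diss} gives
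\[
 \ip{\nabla V(x)}{m(ux)/u}\ge\alpha r^{p-2}|x|^2=\alpha(r^p-r^{p-2})\ge\alpha V(x).
\]

Apply \eqref{eq:V} with $x=Z_k$ and $z=\xi_{k+1}-\gamma h_{k+1}$. Since $\psi(z)$ increases with $|z|$ and $\psi(2z)\le4\psi(z)$, we have $\psi(\xi_{k+1}-\gamma h_{k+1})\le4\psi(\xi_{k+1})+4\gamma^p|h_{k+1}|^p$. Taking expectations and using \eqref{eq:Q} and \eqref{eq:h},
\begin{equation}\label{eq:drift}
 \E V(Z_{k+1})\le(1-\alpha\gamma)\E V(Z_k)+CQ+C\gamma^p\,\E|Z_k|^p.
\end{equation}

So far we have not used $a>(t-p)/t$. By \eqref{eq:Q}, this condition gives $\gamma^p=o(Q)$. As $|x|^p\le1+V(x)$ and $\gamma^p=o(\gamma)$, we obtain
\[
 \E V(Z_{k+1})\le(1-\alpha\gamma/2)\E V(Z_k)+CQ.
\]
Iteration yields \eqref{eq:moment}. If $x_0=0$, the last term in \eqref{eq:moment} vanishes. Otherwise, for $k\ge n/2$, \eqref{eq:horizon} makes it smaller than any power of $\gamma$, and hence $o(L)$. This is the first half of \eqref{eq:apriori}. The second follows from $|z|^p\le1+\psi(z)$ and $\gamma^p=o(Q)$.
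\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}}\label{app:step}

\begin{proof}
If the first and second derivatives of a function $G$ have norm at most $\lambda$, then
\begin{equation}\label{eq:taylor}
 |G(x+z)-G(x)-\ip{\nabla G(x)}{z}|\le2\lambda(|z|\wedge|z|^2)\le2\lambda\psi(z).
\end{equation}
Fix $F\in\T$ and $k\ge n/2$; none of the bounds below depends on this choice. Abbreviating $\xi_{k+1}$ to $\xi$, write \eqref{eq:rec} as
\[
 Z_{k+1}=w+\xi+y,\qquad w=BZ_k,\qquad y=\gamma(HZ_k-h_{k+1}).
\]
Then $|w|\le|Z_k|$, and $\E|y|^p\le C\gamma^p\E|Z_k|^p=o(Q)$ by \eqref{eq:h} and \eqref{eq:apriori}. We have the identity
\[
 F(w+\xi+y)-F(w)-F(\xi)=\ip{\nabla F(w)}{\xi}+T_1+T_2+T_3+T_4,
\]
where
\begin{align*}
 T_1&=F(w+\xi)-F(w)-F(\xi)-\ip{\nabla F(w)}{\xi},\\
 T_2&=F(w+\xi+y)-F(w+\xi)-\ip{\nabla F(w+\xi)}{y},\\
 T_3&=\ip{\nabla F(w+\xi)-\nabla F(w)}{y},\\
 T_4&=\ip{\nabla F(w)}{y}.
\end{align*}
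The term $\ip{\nabla F(w)}{\xi}$ has mean zero. We show that each $\E T_i$ is $o(Q)$.

For $T_1$, apply \eqref{eq:taylor} to $G=F(w+\cdot)-F$, with $\lambda=|w|$, $x=0$ and $z=\xi$. Since $F$ and $\nabla F$ vanish at zero, this gives $|T_1|\le2|w|\psi(\xi)$. By independence and $|z|\le\psi(z)^{1/2}+\psi(z)$,
\[
 \E|T_1|\le2\,\E|Z_k|\,\E\psi(\xi)\le C\sqrt L\,Q=o(Q).
\]

For $T_2$, apply \eqref{eq:taylor} to $F$ itself: $\E|T_2|\le2\E|y|^p=o(Q)$.

For $T_3$, note that $|T_3|\le2(1\wedge|\xi|)|y|$. Since $p/(p-1)>2$, we have $(1\wedge|\xi|)^{p/(p-1)}\le\psi(\xi)$. H\"older's inequality gives
\[
 \E|T_3|\le2\{\E\psi(\xi)\}^{1-1/p}\{\E|y|^p\}^{1/p}=o(Q).
\]

For $T_4$, fix $\delta>0$. Differentiability at zero and $|m(x)|\le C|x|$ give a constant $C_\delta$ with $|Hx-m(x)|\le\delta|x|+C_\delta|x|^p$ for all $x$. Condition on $\F_k$, and use \eqref{eq:h} and $|\nabla F(w)|\le1\wedge|Z_k|$:
\[
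 |\E T_4|\le\gamma\,\E\big[(1\wedge|Z_k|)(\delta|Z_k|+C_\delta u^{p-1}|Z_k|^p)\big]
 \le\gamma(\delta+C_\delta u^{p-1})\,\E\psi(Z_k)
 \le C(\delta+C_\delta u^{p-1})Q.
\]
Here $C$ does not depend on $\delta$. Since $u\to0$ and $\delta$ is arbitrary, $\E T_4=o(Q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
Lemma~\ref{lem:moment} gives \eqref{eq:apriori}. Let $f\in\T$ and $\rho=1-\alpha\gamma$. Since $\|B\|_{\op}\le\rho$, the function $z\mapsto\rho^{-j}f(B^jz)$ belongs to $\T$ for every $j\ge0$. By \eqref{eq:taylor} at $x=0$,
\begin{equation}\label{eq:decay}
 |f(B^jz)|\le2\rho^j\psi(z).
\end{equation}
By Lemma~\ref{lem:step}, uniformly over $0\le j<N=\lfloor n/2\rfloor$,
\[
 \E f(B^jZ_{n-j})-\E f(B^{j+1}Z_{n-j-1})=\E f(B^j\xi)+\rho^j\,o(Q).
\]
Sum over $j$. The errors total $o(L)$, because $\sum_j\rho^j\le1/(\alpha\gamma)$. The boundary term satisfies $|\E f(B^NZ_{n-N})|\le C\rho^NL=o(L)$, by \eqref{eq:decay}, \eqref{eq:apriori} and $N\gamma\to\infty$. This proves \eqref{eq:sum}, which we write as
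\[
 \frac{\E f(Z_n)}{L}=\int_0^{N\gamma}\frac{\E f(B^{\lfloor s/\gamma\rfloor}\xi)}{Q}\,\dd s+o(1).
\]

Suppose in addition that $f$ is bounded and vanishes near zero. By \eqref{eq:decay} and \eqref{eq:Q}, the integrand is dominated by $Ce^{-\alpha s}$. For fixed $s$, the matrices $B^{\lfloor s/\gamma\rfloor}$ and $e^{-sH}$ are contractions, and the first converges to the second. As $|\nabla f(z)|\le1\wedge|z|$,
\[
 \E|f(B^{\lfloor s/\gamma\rfloor}\xi)-f(e^{-sH}\xi)|
 \le\|B^{\lfloor s/\gamma\rfloor}-e^{-sH}\|_{\op}\,\E\psi(\xi)=o(Q).
\]
By (iii), the integrand therefore tends to $\int f(e^{-sH}z)\,\mu_\eta(\dd z)$. Dominated convergence gives
\begin{equation}\label{eq:smooth}
 \E f(Z_n)/L\longrightarrow\int f\,\dd\nu_H.
\end{equation}
By linearity, \eqref{eq:smooth} holds for every bounded smooth $f$ that vanishes near zero and has three bounded derivatives.

Finally, take $0<2\delta<\dist(A,0)$. Convolve the indicators of $\{z:\dist(z,A^c)>\delta\}$ and $\{z:\dist(z,A)\le\delta\}$ with a smooth probability density supported in $\{|z|\le\delta\}$. This gives functions $0\le f_-\le\one_A\le f_+\le1$ to which \eqref{eq:smooth} applies, and which agree outside $K_\delta=\{z:\dist(z,\partial A)\le2\delta\}$. Hence
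\[
 \limsup_{\gamma\downarrow0}\big|\Pp(Z_n\in A)/L-\nu_H(A)\big|\le\nu_H(K_\delta).
\]
The right side is finite, because $K_\delta$ is bounded away from zero and $\nu_H\{|z|>r\}\le\int_0^\infty(re^{\alpha s})^{-t}\,\dd s<\infty$ for $r>0$. As $\delta\downarrow0$, it decreases to $\nu_H(\partial A)=0$.
\end{proof}

\section{Proofs for the wider window}\label{app:ext}

Rearranging the definition of $a_*$ shows that
\begin{equation}\label{eq:astar}
 p(1-1/t)-(t-p)(1-a)=(t-p)(a-a_*).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
It suffices to verify \eqref{eq:apriori}. By \eqref{eq:astar}, we can choose $b<(t-1)/t$ so close to $(t-1)/t$ that
\[
 b>\max\{a,(t-p)/t\},\qquad pb>(t-p)(1-a).
\]
Let $k_0=0$ if $x_0=0$, and $k_0=\lceil n/4\rceil$ otherwise. Apply \eqref{eq:moment} at the threshold $\gamma^b$. Together with \eqref{eq:horizon} and $|z|^p\le1+\psi(z)$, it gives $\E|X_k|^p\le C\gamma^{pb}$ for $k\ge k_0$. At the original threshold $u=c\gamma^a$, this means that
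\[
 \gamma^p\,\E|Z_k|^p\le C\gamma^{pb+p(1-a)}=o(Q),\qquad k\ge k_0.
\]
Substitute this into \eqref{eq:drift}, which holds for every $0<a<(t-1)/t$, and iterate:
\[
 \E V(Z_k)\le CL+e^{-\alpha\gamma(k-k_0)}\E V(Z_{k_0}),\qquad k\ge k_0.
\]
The last term vanishes if $x_0=0$. Otherwise $\E V(Z_{k_0})\le\E|Z_{k_0}|^p\le C$, and \eqref{eq:horizon} makes that term $o(L)$ for $k\ge n/2$. Since $\psi\le CV$, \eqref{eq:apriori} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We use a one-sided variant of the model with two tail indices in \citet[Appendix~E]{LLWW}. By \eqref{eq:astar} and continuity, there is $\beta\in(p,t)$ with
\begin{equation}\label{eq:beta}
 \beta(1-1/t)<(t-\beta)(1-a).
\end{equation}
Let $\varepsilon=(\eta,\zeta)$ have independent components, with $\eta$ symmetric, $\Pp(|\eta|>r)=r^{-t}$ and $\Pp(\zeta>r)=r^{-\beta}$ for $r\ge1$. Put $\lambda=1+\E\zeta$ and $g(x,\varepsilon)=(\lambda-\zeta)x-\eta$. Then $m(x)=x$, Assumptions~\ref{ass:diss}--\ref{ass:rv} hold, and
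\[
 X_n=\sum_{j=1}^n\gamma\eta_j\prod_{i=j+1}^n(1-\gamma\lambda+\gamma\zeta_i).
\]
Let $J=\lfloor1/\gamma\rfloor$ and $R=e^{4\lambda}u\gamma^{1/t-2}$. For small $\gamma$ we have $n\ge2J$, and we consider the independent events
\[
 E_1=\Big\{\max_{n-2J<j\le n-J}|\eta_j|>\gamma^{-1/t}\Big\},\qquad
 E_2=\Big\{\max_{n-J<i\le n}\zeta_i>R\Big\}.
\]
We have $\Pp(E_1)\to1-e^{-1}$. Also $\Pp(E_2)\sim JR^{-\beta}$, because $\gamma R\to\infty$ and $\beta>1$.

When $\gamma\lambda\le1/2$, the $i$th factor in the product is at least $\max(1-\gamma\lambda,\gamma\zeta_i)$, and $(1-\gamma\lambda)^{2J}\ge e^{-4\lambda}$. On $E_1\cap E_2$, some summand of $X_n$ therefore exceeds $\gamma^{1-1/t}\cdot\gamma R\cdot e^{-4\lambda}=u$ in absolute value. Given all $\zeta_i$ and $|\eta_j|$, the signs of the summands are independent and uniform. Whatever the other signs are, at least one choice of sign for that summand gives $|X_n|>u$. Since $L=c^{-t}\gamma^{t(1-a)-1}$,
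\[
 \frac{\Pp(|X_n|>u)}{L}\ge\frac{\Pp(E_1)\Pp(E_2)}{2L}
 \ge C^{-1}\gamma^{\beta(1-1/t)-(t-\beta)(1-a)},
\]
which tends to infinity by \eqref{eq:beta}.
\end{proof}

\end{document}
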